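\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{\bf Sharp height bound and synchronized bursts in the greedy bamboo trimming model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em bamboo trimming model}, plants grow at fixed rates of total sum one and a single plant is cut to the ground every day. The greedy rule cuts the tallest. The largest height it can let a plant reach has been an open question since the model was introduced. For a garden started from zero, the best bounds known to us are $2.076$ and $4$.

We treat the garden as a population structured by the time elapsed since the last cut and driven by a moving threshold. We first prove that heights always stay below $e=2.718\dots$ More generally, initial heights at most $y$, with $y\ge1$, lead to heights below $y\,e^{1/y}$. We then show that this constant is optimal for every $y\geq1$, by building a cascade of synchronized bursts in which the threshold travels at almost the speed of the plants. This solves the problem for bounded initial heights. When all initial heights are required to vanish we do not identify the exact constant, but a phase locking mechanism raises the lower bound to $2.3102$.
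\end{abstract}

\noindent {\bf Key-words} Bamboo garden trimming, greedy scheduling, time elapsed models, synchronization

\section{Introduction}

Many service tasks are never finished: machines are inspected, sensors polled and stored pages refreshed again and again. The urgency of such a task grows with the time elapsed since it was last performed, and the obvious policy is to attend to the most urgent one. The bamboo garden trimming problem of G\k{a}sieniec et al.\ \cite{G} is a minimal model of this situation. Bamboos grow at constant rates of sum one, one of them is cut each day, and the {\em backlog} is the largest height ever reached. A backlog of $2$ can always be achieved with a suitable schedule, and no smaller constant holds for all gardens \cite{G,Ku}.

The greedy policy, called {\em Reduce-Max}, has proved harder to understand. The theory of cup games, in which the rates may vary, only gives a bound that is logarithmic in the number of bamboos \cite{DS,Ad}. On the basis of experiments, D'Emidio, Di Stefano and Navarra \cite{DDN} conjectured that the backlog is at most $2$. Bil\`o et al.\ \cite{Bi} obtained the first constant bound, namely $9$, and Kuszmaul \cite{Ku} reduced it to $4$. Jasi\'nska, Kuszmaul and Lee \cite{JKL} then disproved the conjecture with a lower bound of $2.076$. These results concern the {\em bare} garden, where all heights vanish initially. They are the best that we know of.

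Our purpose is to find the mechanism that produces large heights and the constant that it yields. We show that the backlog is less than $e$ as soon as the initial heights are at most $1$, and that $e$ is the exact worst case in this class. For the bare garden, the interval $[2.076,\,4]$ is narrowed to $[2.3102,\,e]$. Whether $e$ is also optimal there is not decided in this paper.

The method comes from the work of Pakdaman, Perthame and Salort \cite{PPS} on the time elapsed model of neuron networks. There, a neuron may fire once the time since its last discharge exceeds a threshold that depends on the global activity. These authors use the characteristics and the conservation of mass to get a closed equation for the activity, and they observe that the dynamics is governed by the speed of the threshold relative to that of the characteristics. They construct synchronous solutions by prescribing a threshold that moves exactly at that speed, solving the resulting linear problem, and checking the constraint afterwards. A garden has the same structure, with many speeds instead of one. The additional ingredients are a convex minorant of the threshold, a cascade through many scales of growth rates, and a locking property of nearly equal rates. Two auxiliary devices are standard in scheduling and we claim no novelty for them: looking back to the start of a busy period, and using many very slow bamboos to keep the trimmer occupied. The proofs do not rely on any of the cited results.

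The paper is organized as follows. Section \ref{sec:model} describes the model and the origin of the constant $e$. In section \ref{sec:upper} we prove the upper bound. In section \ref{sec:sharp} we build the bursts which show that it is optimal. Section \ref{sec:bare} deals with bursts that arise by themselves in a bare garden, and section \ref{sec:conclusion} states what remains open.

\section{The greedy garden as a time elapsed model}
\label{sec:model}

A garden is a finite set of bamboos with rates $h_i>0$ and initial heights $z_i(0)\ge0$. On each day $t=1,2,\dots$, every bamboo grows by its rate, and then a tallest one is cut to height zero. Ties are broken arbitrarily, and all our results hold for every way of breaking them. We denote by $z_i(t)$ the height on day $t$ just before the cut, and we call
$$
x_t=\max_i z_i(t)
$$
the {\em threshold}. For $t\geq1$ it is the height of the bamboo that is cut. The backlog is $\sup_t x_t$. Multiplying all rates and initial heights by a constant multiplies all heights by that constant, so that we usually assume
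\begin{equation}\label{norm}
\sum_i h_i\le 1 .
\end{equation}

After its first cut, the height of a bamboo is its rate times the time elapsed since its last cut. We shall often use two consequences.
\begin{itemize}
\item A bamboo of rate $h$ that is cut on consecutive occasions $s'<s$ satisfies $x_s=h(s-s')$.
\item During $D$ consecutive days, it is cut at a height at least $\ell$ no more than $1+Dh/\ell$ times.
\end{itemize}

The following heuristic is not used in the proofs, but it explains them. Suppose that the threshold is near $w$, and that fast bamboos of total rate $F$ take their share $F/w$ of the cuts. A synchronized group of much slower bamboos, of total rate $d\rho$, now reaches the threshold. It is served with the remaining share $1-F/w$, and meanwhile it carries the threshold up at its own speed. The gain is $dw=d\rho/(1-F/w)$. At this moment a faster group synchronizes and takes over, and so on. Since $dF=-d\rho$, we get $dF/dw=F/w-1$. Starting from $F=1$ at $w=y$, the supply is exhausted at $w=y\,e^{1/y}$.

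\section{A bound on the threshold}
\label{sec:upper}

\begin{thm}\label{th1}
Assume \eqref{norm} and let $y\ge1$. If all heights are at most $y$ on some day, then on every later day
$$
x_t<y\,e^{1/y}.
$$
In particular, the backlog of a bare garden is at most $e$. For arbitrary initial heights, $\limsup_{t\to\infty}x_t\le e$.
\end{thm}

The threshold itself is very irregular. We therefore compare the speed of the bamboos with that of its convex minorant.
\\

\noindent{\bf Proof of Theorem \ref{th1}.}
Fix a day $t$ with $x_t>y$, and let $t_0<t$ be the last day with $x_{t_0}\le y$. Let $f$ be the greatest convex minorant of the sequence $y,x_{t_0+1},\dots,x_t$ on $\{t_0,\dots,t\}$. Then $f(t_0)=y$, $f(t)=x_t$ and $f\geq y$. The slopes
$$
d_s=f(s)-f(s-1),\qquad t_0<s\le t,
$$
are nonnegative and nondecreasing. At each vertex $v$ of $f$, including $t_0$, all heights are at most $f(v)$.
\\

\noindent{\bf First step.} {\em A bamboo of rate $h$ that is cut on day $s\in(t_0,t]$ satisfies $d_s\le h$.} Let $v<s$ be the left end of the linear piece of $f$ that contains $[s-1,s]$. The height of this bamboo on day $s$ is at most $f(v)+h(s-v)$. It is also equal to $x_s\ge f(s)=f(v)+d_s(s-v)$, and the claim follows.
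\\

\noindent{\bf Second step.} Let $s'<s$ be two consecutive cuts of this bamboo in $(t_0,t]$. We have $h(s-s')=x_s\ge f(s-1)$. Since $d_{s'}$ is the smallest of $d_{s'},\dots,d_{s-1}$,
$$
d_{s'}\le\frac{f(s-1)-f(s'-1)}{s-s'}\le h\,\frac{f(s-1)-f(s'-1)}{f(s-1)} ,
$$
that is,
$$
\frac{d_{s'}}{f(s'-1)}\le\frac{h}{f(s'-1)}-\frac{h}{f(s-1)} .
$$
For the last cut $s$ of the bamboo in $(t_0,t]$, the first step gives $d_s/f(s-1)\le h/f(s-1)$. These inequalities telescope. Hence the sum of $d_s/f(s-1)$ over all the cuts of this bamboo in $(t_0,t]$ is at most $h/y$.
\\

\noindent{\bf Third step.} Exactly one bamboo is cut each day. Summing over the garden, we find
$$
\ln\frac{x_t}{y}=\sum_{s=t_0+1}^t\ln\Big(1+\frac{d_s}{f(s-1)}\Big)<\sum_{s=t_0+1}^t\frac{d_s}{f(s-1)}\le\frac1y .
$$
This is the first assertion, and $y=1$ gives the second. Finally, we cannot cut more than has grown, so that $\sum_{s=1}^tx_s\le t+\sum_iz_i(0)$. Thus, for every $y>1$, there is a day with $x_s\le y$. Letting $y\to1$ proves the last assertion.
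\fin

\section{Synchronized bursts and optimality of the bound}
\label{sec:sharp}

\begin{thm}\label{th2}
Let $y\ge1$. Over all gardens that satisfy \eqref{norm} and have initial heights at most $y$, the supremum of the backlog is exactly $y\,e^{1/y}$. For $y=1$ it is $e$.
\end{thm}

We follow the order of the construction in \cite{PPS}. We prescribe the threshold and compute the characteristics. Then we solve the equation which expresses that there is one cut per day. It remains to check that the greedy rule produces the prescribed threshold.

\subsection{The prescribed threshold and its characteristics}

Fix $H$ with $y<H<y\,e^{1/y}$ and a small parameter $c\in(0,1/5]$. Set $\gamma=1+c$, so that $\gamma c\le1/4$. We use a continuous variable $r$ that runs backward in time, and we define
$$
w(r)=H-c\ln r,\qquad 1\le r\le R:=e^{(H-y)/c} .
$$
In forward time this threshold rises from $y$ to $H$, with speed $c/r$.

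Bamboos carry a label $u\in[1,R]$. The label $u$ has speed
$$
h(u)=\gamma c/u ,
$$
and it is meant to be cut for the last time at $r=u$, when the threshold is almost as fast as it is. Its earlier cuts are then determined by
\begin{equation}\label{char}
r_0(u)=u,\qquad r_{j+1}(u)=r_j(u)+\frac{w(r_j(u))}{h(u)}\quad\text{as long as } r_j(u)\le R .
\end{equation}
Since $w\ge1$, we have
\begin{equation}\label{space}
r_{j+1}-r_j\ge \frac{u}{\gamma c}\geq 4u,\qquad r_j\ge\frac{ju}{\gamma c} .
\end{equation}

\begin{lemme}\label{lem:char}
Wherever $r_j$ is defined, $\lambda_j:=u\,r_j'/r_j$ belongs to $[1-c,1]$.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{lem:char}.}
Set $p_j=r_j-ur_j'$. Differentiating \eqref{char} gives $p_0=0$ and $p_{j+1}=p_j+u\lambda_j/\gamma$. By induction and \eqref{space}, $0\le p_j\le ju/\gamma\le c\,r_j$.
\fin

In particular each $r_j$ is increasing. For $r\in[1,R]$, let $n=n(r)$ be the largest $j$ with $r_j(1)\le r$. Let $r=u_0>u_1>\dots>u_n\ge1$ be defined by $r_j(u_j)=r$. These are the labels that are cut at time $r$.

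\subsection{The equation for the activity}

Let $N(u)$ be the density of labels, which is also the flux of last cuts. The total flux of cuts equals one when
\begin{equation}\label{eqN}
N(r)+\cK N(r)=1,\qquad \cK f(r):=\sum_{j=1}^{n(r)}\frac{f(u_j)}{r_j'(u_j)} .
\end{equation}
This is the counterpart of the relation $N(t)+\int_{t-\sigma}^tN=1$ in \cite{PPS}. Because $u_j\le r/5$ for $j\geq1$, equation \eqref{eqN} defines a bounded, piecewise continuous function $N$ step by step on $[1,R]$. The point is to prove that it is positive.

\begin{prop}\label{prop:N}
For $c$ small enough, $N>0$ on $[1,R]$ and $\int_1^Rh(u)N(u)\,du<1$.
\end{prop}

In this subsection, $C$ denotes constants that depend only on $H$.

\begin{lemme}\label{lem:K}
If $f\ge0$ is monotone on $[1,r]$, then
$$
\Big|\cK f(r)-\frac{c}{w(r)}\int_1^rf(u)\frac{du}u\Big|\le C\,c\ln(1/c)\,\sup_{[1,r]}f .
$$
\end{lemme}

\noindent{\bf Proof of Lemma \ref{lem:K}.}
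Set $u_{n+1}=1$ and, for $0\le j\le n$,
$$
q_j=\frac{u_j\,w(r)}{\gamma c\,r},\qquad \Delta_j=\ln\frac{u_j}{u_{j+1}} .
$$
Then $q_0\le H/c$, and $q_j\le H/j$ for $j\ge1$ by \eqref{space}. Moreover,
$$
\cK f(r)=\frac{\gamma c}{w(r)}\sum_{j=1}^nf(u_j)\frac{q_j}{\lambda_j(u_j)} .
$$
By \eqref{char}, $r_{j+1}(u_j)=r(1+q_j)$. On the other hand $r_{j+1}(u_{j+1})=r$ for $j<n$, and $r_{n+1}(1)>r$. Lemma \ref{lem:char} gives
$$
(1-c)\Delta_j\le\ln(1+q_j)\quad(j\le n),\qquad \ln(1+q_j)\le\Delta_j\quad(j<n).
$$
Hence $\Delta_0\le C\ln(1/c)$, $\Delta_j\le C$ for $j\ge1$, and
$$
\Big|\frac{q_j}{\lambda_j(u_j)}-\Delta_j\Big|\le q_j^2+2c\Delta_j\qquad(1\le j<n).
$$
For $j=n\geq1$ the left hand side is at most $C$. Since $\sum_{j\ge1}q_j^2\le C$ and $c\sum_j\Delta_j\le H$, the sum in $\cK f$ differs from $\sum_{j=1}^nf(u_j)\Delta_j$ by at most $C\sup f$.

The latter is a Riemann sum of a monotone function with steps at most $C$. It therefore differs from $\int_1^{u_1}f\,du/u$ by at most $C\sup f$. The remaining integral over $[u_1,r]$ is at most $\Delta_0\sup f$. Finally, replacing $\gamma$ by $1$ costs at most $c^2\ln R\,\sup f\le Hc\sup f$.
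\fin

\noindent{\bf Proof of Proposition \ref{prop:N}.}
The function $N_0(r)=1-\ln\big(H/w(r)\big)$ decreases from $1$ to $1-\ln(H/y)$, and this number is positive because $\ln(H/y)<1/y\le1$. We compute
\begin{equation}\label{N0}
c\int_1^rN_0\frac{du}u=\int_{w(r)}^H\Big(1-\ln\frac Hv\Big)dv=w(r)\ln\frac{H}{w(r)} .
\end{equation}
By Lemma \ref{lem:K}, $|N_0+\cK N_0-1|\le Cc\ln(1/c)$. Set $E(r)=\sup_{[1,r]}|N-N_0|$. The operator $\cK$ is positive and $E$ is nondecreasing, so that \eqref{eqN} and Lemma \ref{lem:K} give
$$
E(r)\le Cc\ln(1/c)\,\big(1+E(r)\big)+c\int_1^rE\,\frac{du}u .
$$
As $c\ln R\le H$, Gronwall's lemma yields $E(R)\le Cc\ln(1/c)$ for small $c$. Thus $N>0$. By \eqref{N0}, $\int_1^RhN$ tends to $y\ln(H/y)<1$ as $c\to0$.
\fin

\subsection{The greedy rule follows the prescribed threshold}

We now fix $c$ as in Proposition \ref{prop:N}, with $R\geq5$, and we let a large integer $M$ be the number of days per unit of time. From here to the end of the section, $C$ and $O(\cdot)$ may depend on everything except $M$.

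We plant one bamboo at each label $u$ for which $M\int_1^uN$ is a positive integer, and we give it the daily rate $h(u)/M$. The sum of the rates tends to $\int hN<1$, so that \eqref{norm} holds for large $M$. We return to forward time $t=R-r\in[0,T]$, with $T=R-1$. Days are now the multiples of $1/M$, and the prescribed threshold is the convex function $W(t)=w(R-t)$.

The times $R-r_j(u)\in[0,T]$ are called the {\em appointments} of the bamboo $u$. Two appointments of one bamboo are at least $4$ apart. Equation \eqref{eqN} and a change of variables show that
\begin{equation}\label{count}
\text{each interval } I\subset[0,T] \text{ contains } M|I|+O(1) \text{ appointments.}
\end{equation}
To an appointment $\tau$ of a bamboo of speed $h$ we attach the line
$$
\ell_\tau(t)=W(\tau)+h\,(t-\tau).
$$
It vanishes at the previous appointment of that bamboo, if there is one. Set $a=c^2/(2R)$. We have $h-W'(\tau)\ge2a$, $0\le W',W''\le c$ and $h\le1/4$. Therefore, for $t\in[0,T]$,
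\begin{equation}\label{lines}
\begin{array}{ll}
\ell_\tau(t)-W(t)\le-a(\tau-t)&\text{ if } t\le\tau,\\[1mm]
\ell_\tau(t)-W(t)\ge a(t-\tau)&\text{ if } \tau\le t\le\tau+a,\\[1mm]
|\ell_\tau(t)-W(t)|\le|t-\tau| &\text{ always.}
\end{array}
\end{equation}
Each bamboo receives the initial height $\ell_\tau(0)$, where $\tau$ is its first appointment. This height is positive by \eqref{char}, and at most $W(0)=y$ by \eqref{lines}.

We run the greedy rule. We say that the $k$-th cut of a bamboo {\em keeps} its $k$-th appointment, which is {\em pending} until then.

\begin{lemme}\label{lem:track}
For each integer $n\in[0,T-1]$ there is $\eps_n=O(1/M)$ with the following properties, for $M$ large. Every cut in $(0,n]$ keeps an appointment at distance at most $\eps_n$. Every appointment in $[0,n-\eps_n]$ is kept by time $n$.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{lem:track}.}
The case $n=0$ is empty with $\eps_0=1/M$. Assume the result for some $n\le T-2$, set $\eps=\eps_n+1/M$, and consider days $t\le n+1$.
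\\

\noindent{\bf Which bamboos are cut.} Call a bamboo {\em active} on day $t$ if it has a pending appointment and has not been cut after time $n$. By the induction hypothesis, its height is within $\eps$ of $\ell_\tau(t)$, where $\tau$ is its next appointment.

The other bamboos have height at most $1/4$. Indeed, either they were cut less than one unit of time ago, or they kept their last appointment $R-u$ by time $n$ and have height at most $h(u)(u-1+\eps)\le\gamma c$.

A pending appointment $\tau\le t+1$ is always the next appointment of an active bamboo, because the preceding one is at most $t-3$ and has been kept on time. By \eqref{count}, some appointment $\tau\le t+1/2$ is pending on day $t$. Its bamboo has height at least $1-1/8-\eps$. Hence only active bamboos are cut, and exactly one appointment is kept each day.

In the next two steps we consider only the days that precede the first one on which some pending appointment is older than $a$.
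\\

\noindent{\bf No cut is much too early.} Suppose that the cut on day $t$ keeps the appointment $t+\Lambda$, with $a\Lambda\ge3\eps$. By \eqref{lines}, it is made at height at most $W(t)-a\Lambda+\eps$. Set $\Lambda'=\min(1,a\Lambda-3\eps)$. A pending appointment $\tau\le t+\Lambda'$ would give a bamboo of height at least $W(t)-\Lambda'-\eps$, which is strictly larger. So all these appointments have already been kept, and \eqref{count} gives $M\Lambda'=O(1)$. We conclude that $\Lambda\le C\eps$.

Consequently, all the appointments kept by a time $s$ lie in $[0,s+C\eps]$. There are $Ms+O(1)$ of them, so that by \eqref{count}
\begin{equation}\label{overdue}
\text{at most } CM\eps \text{ appointments of } [0,s] \text{ are pending at time } s .
\end{equation}

\noindent{\bf No cut is much too late.} Suppose that $\tau$ is still pending on day $\tau+D$, with $0<D\le a$. Set $s_0=\tau+D/2$ and $D'=aD/2-2\eps$, and assume $D'>0$. On every day $s\in(s_0,s_0+D']$, the bamboo of $\tau$ has height at least $W(s)+aD/2-\eps$. The appointment $\tau'$ kept on that day thus satisfies $\ell_{\tau'}(s)-W(s)\ge D'$, and \eqref{lines} gives $\tau'\le s-D'\le s_0$. This yields at least $MD'-1$ appointments of $[0,s_0]$ that are pending at time $s_0$. By \eqref{overdue}, $D\le C\eps$.

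For large $M$ we have $C\eps+1/M<a$, and so no pending appointment ever becomes older than $a$. The two estimates hold up to time $n+1$, which completes the induction.
\fin

\noindent{\bf Proof of Theorem \ref{th2}.}
The upper bound is Theorem \ref{th1}. In the garden just built, there is an appointment in $[T-4,T-3]$. By Lemma \ref{lem:track}, it is kept at a height at least
$$
W(T-4)-O(1/M)=H-c\ln5-O(1/M).
$$
We let $M\to\infty$, then $c\to0$, and finally $H\to y\,e^{1/y}$.
\fin

\section{Self-sustained bursts in a bare garden}
\label{sec:bare}

The preceding construction uses the initial heights to set the phases. In a bare garden, the synchronization has to come from the dynamics.

\begin{thm}\label{th3}
Let $\Omega=0.5671\dots$ be the solution of $\Omega e^\Omega=1$. Over all bare gardens that satisfy \eqref{norm}, the supremum of the backlog is at least
$$
\frac1{1-\Omega}=2.3102\dots
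$$
\end{thm}

The garden is made of two kinds of bamboos.
\begin{itemize}
\item A large group of identical, extremely slow bamboos, which are synchronized because they all start from zero. This group lifts the threshold to a first level.
\item Many {\em chains} of nearly equal rates, on widely separated scales. A chain locks its members to a common frequency, whatever their phases, and this forces it to lift the threshold a little further.
\end{itemize}

\subsection{Phase locking in a chain}

Let $0<a<b$, let $L$ be a large integer, and set $m=\lfloor L(1-a/b)\rfloor+1$. The chain $\cC(a,b,L)$ consists of $m+1$ bamboos with rates
$$
g_i=\frac b{L-i},\qquad 0\le i\le m .
$$
We denote by $\rho$ its total rate and by $\delta=g_m$ its largest rate. As $L\to\infty$,
\begin{equation}\label{chainlim}
\delta\to0,\qquad \rho\to b\ln\frac ba,\qquad \delta\,|\cC|\to\frac{b(b-a)}a .
\end{equation}

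\begin{lemme}\label{lem:chain}
There is an integer $T(\cC)$ such that, in any garden containing $\cC$, the following holds. If $x_t\ge a$ on $T(\cC)$ consecutive days, then some member of $\cC$ has height at least $b$ on one of these days.
\end{lemme}

\noindent{\bf Proof of Lemma \ref{lem:chain}.}
Suppose that $x_t\ge a$ during $T$ days and that all members stay below $b$. Let $n_i$ be the number of cuts of member $i$ on these days.

Consider two consecutive cuts of member $i+1$, on days $s$ and $s+p$. The second is made at height $pg_{i+1}<b$, so that $p<L-i-1$. Member $i$ is not cut on day $s$. If it is not cut in between either, its height on day $s+p$ is at least
$$
(p+1)g_i=b\,\frac{p+1}{L-i}>b\,\frac p{L-i-1}=pg_{i+1},
$$
which contradicts the greedy rule. Hence $n_{i+1}\le n_i+1$, and $n_m\le n_0+m$.

Now $n_0\le1+Tb/(La)$. Also $n_m\ge T/(L-m)-1$, since member $m$ stays below $b$. Therefore
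$$
T\Big(\frac1{L-m}-\frac b{La}\Big)\le m+2 .
$$
The bracket is positive by the choice of $m$, and this bounds $T$.
\fin

\subsection{Bursts are small on average}

A bamboo that is cut higher is cut less often. We must therefore check that the bursts of the chains do not free too many days, on which the slow group would be used up.

Fix $\eta\in(0,1/10]$ and set $\kappa=\eta/3$. We say that a set $\cA$ of bamboos has {\em mean excess at most $\theta$} if there is a constant $C_\cA$ with the following property. In any garden that contains $\cA$ and has backlog at most $6$, for any level $\ell\ge1+\eta$ and any interval $I$ of days on which all bamboos outside $\cA$ have height at most $\ell$,
\begin{equation}\label{excess}
\sum_{t\in I}(x_t-\ell)_+\le\theta|I|+C_\cA .
\end{equation}
The empty set has mean excess at most $0$.

\begin{lemme}\label{lem:excess}
Let $\cA$ have mean excess at most $\theta$, and let $K\ge1$. Suppose that, for all large $L$, the chain $\cC=\cC(a,b,L)$ satisfies $\rho\le2/K$ and $\delta|\cC|\le2/K$, and that the total rate of $\cA\cup\cC$ is at most $1+\eta/2$. Then, for $L$ large enough, $\cA\cup\cC$ has mean excess at most $\theta+5/(\kappa K)^2$.
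\end{lemme}

\noindent{\bf Proof of Lemma \ref{lem:excess}.}
Let all bamboos outside $\cA\cup\cC$ have height at most $\ell\geq1+\eta$ on $I$. Set
$$
\xi_t=\Big(\max_{i\in\cC}z_i(t)-\ell\Big)_+,\qquad\text{so that }\ \xi_{t+1}\le\xi_t+\delta .
$$
Below, $C$ does not depend on $I$, on $\ell$ or on the rest of the garden.
\\

\noindent{\bf First step.} Consider a maximal run of $D$ consecutive days of $I$ with $\xi_t>0$. All its cuts are made above $\ell$, hence in $\cA\cup\cC$. Let $q$ of them fall in $\cC$. The total rate of $\cA\cup\cC$ is at most $(1-\kappa)\ell$, and counting the cuts gives
$$
\kappa D\le|\cA|+q,\qquad \kappa D\le|\cA|+|\cC| .
$$
A run that starts on the first day of $I$ contributes at most $6D\le C$ to $\sum_I\xi_t$. Any other run contributes at most
$$
\delta D^2\le\frac{\delta|\cA|}\kappa\,D+\frac{\delta(|\cA|+|\cC|)}{\kappa^2}\,q .
$$
The sum of $q$ over all runs is at most $|\cC|+\rho|I|$. Since $\delta\to0$, we obtain
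\begin{equation}\label{xi}
\sum_{t\in I}\xi_t\le\Big(\frac4{(\kappa K)^2}+o(1)\Big)|I|+C\qquad\text{as } L\to\infty .
\end{equation}

\noindent{\bf Second step.} Split $I$ into blocks of $B$ days, the last one possibly shorter. On the block that starts on day $s$, the bamboos outside $\cA$ have height at most $\ell+\xi_s+\delta B$. Applying \eqref{excess} at this level, we see that the block contributes to $\sum(x_t-\ell)_+$ at most
$$
B\xi_s+\delta B^2+\theta B+C_\cA .
$$
Except for the first block, $B\xi_s$ is at most $\delta B^2$ plus the sum of $\xi_t$ over the previous block. Thus
$$
\sum_{t\in I}(x_t-\ell)_+\le\sum_{t\in I}\xi_t+\Big(\theta+2\delta B+\frac{C_\cA}B\Big)|I|+C .
$$
We choose $B$ large, then $L$ large, and conclude with \eqref{xi}.
\fin

\subsection{The cascade}

\noindent{\bf Proof of Theorem \ref{th3}.}
Set $Y=1/\Omega$, so that $Y\ln Y=1$ and $1<Y<2$, and set
$$
A=\int_1^Y\Big(1-\frac1x\Big)dx=Y-1-\ln Y<\frac15 .
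$$
We build a bare garden of total rate at most $1+A+6\eta<2$ in which the height $Y+1$ is reached. By Theorem \ref{th1} and scaling, its backlog is at most $2e<6$, as required in \eqref{excess}.
\\

\noindent{\bf The chains.} For a large integer $K$, define
$$
b_k=Y+\frac kK\quad(0\le k\le K),\qquad a_k=b_{k-1}-\frac1{K^2}\quad(1\le k\le K),
$$
and $\cC_k=\cC(a_k,b_k,L_k)$. The last two limits in \eqref{chainlim} are both $1/K+O(1/K^2)$. We choose $L_K,L_{K-1},\dots,L_1$ in this order. Each is taken so large that the rate of $\cC_k$ is within $1/K^2$ of its limit, that Lemma \ref{lem:excess} applies to $\cC_k$ and $\cA=\bigcup_{j>k}\cC_j$, and that the largest rate $\delta_k$ of $\cC_k$ satisfies
\begin{equation}\label{sep}
K^2\delta_k\,T(\cC_{k+1})\le1\qquad(k<K).
\end{equation}
The union of the chains has total rate $F=1+O(1/K)$ and mean excess at most $\theta=5/(\kappa^2K)$. We fix $K$ so large that
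$$
F\le1+\eta/2,\qquad F-\theta\ge1-\eta .
$$

\noindent{\bf The slow group.} Add $M_0$ bamboos of a very small rate $\delta_0$, with $A+4\eta\le\delta_0M_0\le A+5\eta$. On day $t$ their heights are at most $\delta_0t$. Split the days $1,\dots,\lceil Y/\delta_0\rceil$ into intervals of $\lfloor\eta/\delta_0\rfloor$ days, the last one possibly shorter. On such an interval $I$ we use \eqref{excess} with $\ell=\max(1+\eta,\delta_0\max I)$.

Let $n_I$ be the number of cuts in the chains during $I$, and let $C$ denote constants independent of $\delta_0$. The total length cut from the chains is at least $F|I|-C$, and at most $n_I\ell+\theta|I|+C$. Hence $n_I\ge(1-\eta)|I|/\ell-C$. Since $\ell\le\max(1,\delta_0t)+\eta$ for $t\in I$, the number of cuts in the slow group during $I$ satisfies
$$
|I|-n_I\le\sum_{t\in I}\Big(1-\frac1{\max(1,\delta_0t)}+2\eta\Big)+C .
$$
The number of intervals stays bounded as $\delta_0\to0$. The slow group is thus cut at most $(A+2Y\eta+o(1))/\delta_0$ times up to day $\lceil Y/\delta_0\rceil$, which is less than $M_0$ for small $\delta_0$. One of its members therefore reaches the height $Y=b_0$. We also take $\delta_0$ so small that \eqref{sep} holds for $k=0$.
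\\

\noindent{\bf From one scale to the next.} Suppose that, for some $k<K$, a bamboo of rate at most $\delta_k$ reaches the height $b_k$. It has grown from zero. By \eqref{sep}, its height has therefore been at least $b_k-1/K^2=a_{k+1}$ for the last $T(\cC_{k+1})$ days. By Lemma \ref{lem:chain}, a member of $\cC_{k+1}$ reaches $b_{k+1}$. By induction, the height $b_K=Y+1$ is reached.

We normalize the rates and let $\eta\to0$. The supremum of the backlog is at least
$$
\frac{Y+1}{1+A}=\frac{Y+1}{Y-1/Y}=\frac Y{Y-1}=\frac1{1-\Omega},
$$
and the proof of Theorem \ref{th3} is complete.
\fin

\section{Conclusion}
\label{sec:conclusion}

Large heights in the greedy garden come from synchronization. A group of bamboos that reaches the threshold together carries it at its own speed, and groups of increasing speeds relay one another. The convex minorant of the threshold shows that nothing does better than this relay, and the closed equation \eqref{eqN} shows that the relay can be realized. The worst backlog for initial heights at most $y\geq1$ is therefore exactly $y\,e^{1/y}$.

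For the bare garden, we have proved that the worst backlog lies between $2.3102$ and $e$. The gap has a definite origin. A locked chain of total rate $\rho$ lifts the threshold by about $\rho$, whereas a perfectly synchronized group lifts it by about $\rho/(1-F/w)$. We conjecture that these stronger bursts can also be reached from zero initial heights, so that $e$ is the exact constant in that case too. We have no proof of this.

\begin{thebibliography}{9}

\bibitem{Ad} M. Adler, P. Berenbrink, T. Friedetzky, L. A. Goldberg, P. Goldberg and M. Paterson, A proportionate fair scheduling rule with good worst-case performance. Proc.\ SPAA (2003).

\bibitem{Bi} D. Bil\`o, L. Gual\`a, S. Leucci, G. Proietti and G. Scornavacca, Cutting bamboo down to size. Theoret.\ Comput.\ Sci.\ 909 (2022).

\bibitem{DDN} M. D'Emidio, G. Di Stefano and A. Navarra, Bamboo garden trimming problem: priority schedulings. Algorithms 12 (2019).

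\bibitem{DS} P. Dietz and D. Sleator, Two algorithms for maintaining order in a list. Proc.\ STOC (1987).

\bibitem{G} L. G\k{a}sieniec, R. Klasing, C. Levcopoulos, A. Lingas, J. Min and T. Radzik, Bamboo garden trimming problem (perpetual maintenance of machines with different attendance urgency factors). Proc.\ SOFSEM (2017).

\bibitem{JKL} K. Jasi\'nska, J. Kuszmaul and G. Lee, Strengths and limitations of greedy in cup games. Preprint (2026).

\bibitem{Ku} J. Kuszmaul, Bamboo trimming revisited: simple algorithms can do well too. Proc.\ SPAA (2022).

\bibitem{PPS} K. Pakdaman, B. Perthame and D. Salort, Relaxation and self-sustained oscillations in the time elapsed neuron network model. SIAM J. Appl.\ Math.\ 73 (2013); arXiv:1109.3014.

\end{thebibliography}

\end{document}
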